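# Ideal Josephson Diode in a $\mathcal{PT}$-Symmetric Atomtronic SQUID

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an atomtronic SQUID with balanced gain and loss can work as an ideal Josephson diode, with 100% efficiency and no ac drive. The highest efficiency previously reported for an atomtronic diode is 91%, obtained in simulations with such a drive. In the recently proposed $\mathcal{PT}$-symmetric SQUID, the gain and loss are centered on the two junctions. We find an exact symmetry of that arrangement which pairs every forward run with a reverse run. Turning the gain-loss pattern by a quarter of the ring removes this constraint. Without a two-mode ansatz and at fixed interaction strength, we prove that the Gross–Pitaevskii dynamics converges in the tunneling limit to a shunted-junction equation with explicit coefficients. The efficiency is then $\eta=\min(1,\Gamma/\Gamma_c)$, where $\Gamma$ is the gain-loss strength and $\Gamma_c$ is the exceptional point of the plasma mode. At $\Gamma_c$ the reverse critical velocity vanishes and the forward one doubles. The threshold is of the order of the tunneling rate and can be lowered further by rotation. Atom loss alone, or a ramped real tilt, gives the same ideal response.

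## I. Introduction

A ring-shaped Bose–Einstein condensate cut by two optical barriers is the matter-wave counterpart of a dc SQUID [1,2]. Moving the barriers imposes a current, and the dc Josephson regime ends at a critical barrier velocity [3]. The circuit is a diode when this velocity depends on the direction of motion. It is an ideal diode when the velocity vanishes for one direction. Simulations of atomtronic diodes have reached efficiencies of 15% with asymmetrically placed barriers and 91% with an asymmetric ac drive [4]. That work named non-Hermitian junctions and an efficiency of 100% as future goals.

Pradhan, Kanamoto, Bhattacharya, and Mishra [5] then added the $\mathcal{PT}$-symmetric potential $i\Gamma\sin\phi$. They found numerically a collective mode that softens toward an exceptional point, and a diode effect whose efficiency grows with $\Gamma$ and peaks near half-integer rotation. They did not obtain a formula for the efficiency or report an ideal diode. They also left open the transport near an exceptional point.

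Several ingredients of our analysis are known. Superconducting diodes can be made ideal with a control current [6], an ac drive [7], or dissipative currents [8], whereas equilibrium forbids an exactly ideal diode [9]. Giovanazzi *et al.* [3] obtained the driven pendulum for a moving barrier from a variational two-mode ansatz. Lien *et al.* [10] observed, in a two-mode polariton model, that unequal pumping acts as a dc current source and that $\mathcal{PT}$ symmetry breaks when this source exceeds the critical current. The accompanying mode softening is familiar from $\mathcal{PT}$ dimers [11]. The usual two-mode model is, however, accurate only for weak interactions [12]. The rigorous reductions known to us either scale the interaction down with the tunnel splitting [13] or are static [14].

In this paper we derive the transport directly from the Gross–Pitaevskii equation with Gaussian barriers. We identify the symmetry that constrains the diode of Ref. [5], show how to remove it, and obtain both critical velocities in closed form, up to and beyond the exceptional point of the plasma mode. To our knowledge, the ideal atomtronic diode and the convergence theorem behind it are both new. All results are analytical.

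Section II sets up the model. Section III gives the exact relations and the tunneling-limit theorem. Section IV treats uniform, modulated, and rotating barriers, and Sec. V gives two realizations without gain. Section VI concludes. The proofs are in Appendices A and B.

## II. Mean-field model

We use the units of Ref. [5]. Lengths are in units of the ring radius $R_0$, and times in units of $1/\omega_\beta$, with $\omega_\beta=\hbar/2mR_0^2$. The probe cavity is off while the barriers move, so we omit it. We also neglect thermal noise. The condensate obeys

$$
i\psi_t=(1-i\beta)\left[-D^2+V+G|\psi|^2-\mu\right]\psi+i\gamma\psi,\qquad D=\partial_\phi-i\Omega. \tag{1}
$$

Here $\Omega$ is the rotation rate, $G>0$ the interaction strength, and $\beta\ge0$ a phenomenological damping. The real potential is

$$
V=V_0\sum_{\pm}\sum_{l\in\mathbb Z}e^{-2(\phi\pm X-2\pi l)^2/\sigma^2}+\lambda\cos\phi. \tag{2}
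$$

The barriers sit at $\pm X(t)$, with $X(0)=\pi/2$ and velocity $v=\dot X=2\pi f_{\rm bar}/\omega_\beta$. They separate the half ring $A$, where $|\phi|<\pi/2$, from the opposite half ring $B$. The tilt $\lambda(t)$ starts from zero and is used only in Sec. V.

The gain-loss profile $\gamma$ may be general, but our main case is

$$
\gamma=\Gamma\sin(\phi+\alpha). \tag{3}
$$

Reference [5] has $\alpha=0$. For $\alpha=\pi/2$, atoms are added in $A$ and removed in $B$. The initial configuration is then again $\mathcal{PT}$ symmetric, with $\mathcal P:\phi\to\pi-\phi$.

Let $\sqrt n=e^{\ell}$ be the positive ground state of the instantaneous potential $V$, at chemical potential $\mu$ and with $\Omega=\gamma=0$. Write $N_A=\int_A n$ and $\kappa=\partial_\mu\ell$. All circuit constants are properties of this state at $t=0$:

$$
\frac1\varepsilon=\int_0^\pi\frac{d\phi}{n},\qquad N=\int n,\qquad \tilde N=\int n|\cos\phi|,
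$$

$$
C=\partial_\mu N_A,\qquad \nu=\partial_XN_A,\qquad \nu_\lambda=\partial_\lambda N_A. \tag{4}
$$

The expression for the coupling $\varepsilon$ has the known weak-link form [15].

A critical velocity is sharply defined only if many plasma periods pass before the barriers travel far. This happens in the **tunneling limit**

$$
V_0\to\infty,\qquad \sigma=\sigma_0V_0^{-p},\qquad 0<p<\tfrac12, \tag{5}
$$

with $G$, $\Omega$, and $\mu>1$ fixed. The condition $\mu>1$ means that an isolated half ring holds a condensate. Appendix A shows that $\varepsilon$ then vanishes faster than any power of $1/V_0$. The constants $N$, $\tilde N$, $C$, $\nu$, and $-\nu_\lambda$ stay between fixed positive bounds.

## III. Josephson dynamics with a rotated $\mathcal{PT}$-symmetric potential

We begin with the orientation $\alpha=0$, taking $\beta=0$ and constant $\Gamma$ and $\lambda$. Suppose $\psi$ solves Eq. (1) for $0\le t\le t_1$, and define

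$$
\tilde\psi(\phi,t)=\psi^*(-\phi,t_1-t). \tag{6}
$$

Conjugation reverses the signs of $\Omega$ and $i\Gamma\sin\phi$, and the reflection restores both. Since $V$ is even, $\tilde\psi$ solves the same equation with the barrier path $X(t_1-t)$. The relative phase

$$
\Phi=\arg\psi(\pi)-\arg\psi(0)
$$

becomes $-\Phi(t_1-t)$.

Hence, if the barriers can cross an interval at some speed without a phase slip, they can cross it backward at the same speed without one. This holds for all $\Gamma$, $\Omega$, $G$, and barrier heights. Apart from damping and noise, the asymmetry seen in Ref. [5] must therefore come from the protocol, in which the two runs share an initial state and sweep different intervals. For general $\alpha$, the map (6) sends $\alpha$ to $-\alpha$, so the pairing is lost whenever $\sin\alpha\neq0$.

To treat general $\alpha$, we factor out the ground state as in Ref. [16]:

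$$
\psi=\sqrt n\,u,\qquad \rho=|u|^2-1.
$$

Equation (1) becomes, without approximation,

$$
u_t=-(i+\beta)\mathcal Hu+gu,\qquad \mathcal Hu=-\frac1nD(nDu)+Gn\rho u,\qquad g=\gamma-\ell_t. \tag{7}
$$

Barrier motion thus acts as an additional gain-loss profile $-\ell_t$.

Up to a term independent of $u$, the grand-canonical energy is

$$
E=\int\Big(n|Du|^2+\frac G2n^2\rho^2\Big).
$$

With primes denoting $\partial_\phi$, we introduce the inner product

$$
\langle f,h\rangle=\int\left(nf'h'+2Gn^2fh\right).
$$

Using Eq. (7) and $n_t=2n(\gamma-g)$, we obtain the exact balance

$$
\dot E=\langle g,\rho\rangle+2\int n\gamma\left(|Du|^2+Gn\rho^2\right)-2\beta\int n|\mathcal Hu|^2. \tag{8}
$$

One consequence holds at any barrier height. For $\Omega=0$ and the matched profile $\gamma=v\,\partial_X\ell$, we have $g=0$, and $u\equiv1$ is an exact solution. The barriers then move at velocity $v$ without creating any excitation, as in non-Hermitian shortcuts to adiabaticity [17]. The opposite motion feels the doubled drive $g=2\gamma$. In the tunneling limit no such matching of profiles is needed, because only the net gain in each half ring matters.

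To state this precisely, let $Q_k=\int_k n\rho$ be the excess atom number in $k=A,B$, and set

$$
I_c=4\varepsilon\cos\pi\Omega,\qquad H=\frac{Q_A^2+Q_B^2}{2C}+4\varepsilon-I_c\cos\Phi. \tag{9}
$$

We call a smooth initial state *prepared* if $E=O(\varepsilon)$ and $E\le H+o(\varepsilon)$. Such a state carries negligible energy besides the charging and Josephson energies. The ground state at rotation rate $\Omega$ is prepared, and prepared states with $Q_k=o(\sqrt\varepsilon)$ exist for every $\Phi$ (Appendix B).

**Theorem.** *Let $\beta=O(\sqrt\varepsilon)$. Suppose that $\gamma/\varepsilon$, $v/\varepsilon$, and $\dot\lambda/\varepsilon$ are bounded uniformly in $V_0$, together with their first derivatives in $\phi$ and in $s=\sqrt\varepsilon\,t$. Take a prepared initial state and fix any $T>0$. Let $\Phi_*$ solve*

$$
\frac C2\ddot\Phi_*+\frac{\beta N}{2}\dot\Phi_*+I_c\sin\Phi_*=S, \tag{10}
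$$

$$
S=\int_An\gamma-\int_Bn\gamma-\nu v-\nu_\lambda\dot\lambda, \tag{11}
$$

*with $\Phi_*=\Phi$ and $\dot\Phi_*=(Q_A-Q_B)/C$ at $t=0$. Then, in the limit (5),*

$$
\max_{0\le t\le T/\sqrt\varepsilon}|\Phi(t)-\Phi_*(t)|\to0.
$$

The plasma frequency $\omega_p=\sqrt{2I_c/C}$ is of order $\sqrt\varepsilon$, so the theorem covers any prescribed number of plasma periods. The drives may be switched on suddenly at $t=0$. The proof includes all phonon modes and shows that their energy stays $o(\varepsilon)$.

## IV. Current-voltage characteristics

In this section $\lambda=0$, $0<\alpha<\pi$, and $|\Omega|<1/2$. For the profile (3), Eq. (11) gives

$$
S=I_c\Big(\frac{\Gamma}{\Gamma_c}-\frac v{v_0}\Big),\qquad v_0=\frac{I_c}{\nu},\qquad \Gamma_c=\frac{4\varepsilon\cos\pi\Omega}{\tilde N\sin\alpha}. \tag{12}
$$

Here $v_0$ is the critical velocity of the Hermitian circuit. All thresholds below refer to the tunneling limit.

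### A. Uniform motion: dc-ac transition and ideal diode

For constant $|S|<I_c$, Eq. (10) has the locked solution $\Phi_*=\arcsin(S/I_c)$. It is stable, because it is a strict local minimum of the nonincreasing function

$$
\frac C4\dot\Phi_*^2-I_c\cos\Phi_*-S\Phi_*. \tag{13}
$$

It can be reached from the ground state by choosing any smooth path $\Phi_*(t)$ to that value and reading the required ramp from Eq. (10).

For $|S|>I_c$, the quantity $C\dot\Phi_*+\beta N\Phi_*$ changes monotonically at a rate of at least $2(|S|-I_c)$. No solution is then bounded. By the theorem, the condensate phase runs for every prepared initial state.

The dc regime is therefore the interval between

$$
v_{c\pm}=v_0\Big(\frac\Gamma{\Gamma_c}\pm1\Big). \tag{14}
$$

As in Refs. [4,5], the efficiency $\eta$ is the difference of the largest forward and reverse dc speeds divided by their sum. The reverse speed counts as zero if there is no reverse dc state. This gives our main result,

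$$
\boxed{\ \eta=\min\Big(1,\frac{\Gamma}{\Gamma_c}\Big)=\min\Big(1,\frac{\Gamma\tilde N\sin\alpha}{4\varepsilon\cos\pi\Omega}\Big).\ } \tag{15}
$$

At $\Gamma=\Gamma_c$, every reverse velocity gives a running phase, while all velocities $0<v<2v_0$ support a stable dc state. The diode is ideal, and its forward range is twice the Hermitian one.

The blocking of reverse transport needs no fine tuning. For $\Gamma>\Gamma_c$, the whole dc window lies at positive velocities. The phase then runs even with the barriers at rest, and only forward motion can lock it. This is a matter-wave analogue of unidirectional superconductivity [8].

The ideal point is an exceptional point of Eq. (10). For $v=\beta=0$ and $\Gamma<\Gamma_c$, the two stationary phases satisfy $\sin\Phi_*=\Gamma/\Gamma_c$. Small oscillations about them have $\omega^2=\pm\omega_p^2(1-\Gamma^2/\Gamma_c^2)^{1/2}$. The two states merge at $\Gamma_c$, where the linearized equation $\delta\ddot\Phi=0$ is a Jordan block. On the stable branch,

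$$
\eta=\sqrt{1-(\omega/\omega_p)^4}. \tag{16}
$$

The efficiency can thus be inferred from the plasma frequency without moving the barriers. This exceptional point belongs to the plasma mode, whereas the one in Ref. [5] involves a higher collective mode.

If $\Gamma$ and $v$ are switched on suddenly from the ground state at $\beta=0$, the function (13) is conserved. The phase stays trapped when $|S|<\xi I_c$, where

$$
1+\sqrt{1-\xi^2}=\xi(\pi-\arcsin\xi).
$$

The root is the familiar pendulum factor $\xi\approx0.725$ [3]. The thresholds become $v_0(\Gamma/\Gamma_c\pm\xi)$. In this protocol the diode is already ideal at $\Gamma=\xi\Gamma_c$, inside the unbroken $\mathcal{PT}$ phase.

In the opposite, overdamped case $\beta^2N^2\gg CI_c$, the first term of Eq. (10) drops out. Integration over one phase slip [18] gives the mean chemical-potential difference $|\Delta\mu|=(2/\beta N)\sqrt{S^2-I_c^2}$. At the exceptional point, $\Delta\mu=0$ for $0\le v\le2v_0$, while

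$$
|\Delta\mu|=\frac{2I_c}{\beta N}\sqrt{\frac{|v|}{v_0}\Big(2+\frac{|v|}{v_0}\Big)},\qquad v<0. \tag{17}
$$

The reverse branch has a square-root onset with no threshold.

### B. Periodically modulated barriers

The theorem also covers a position modulation whose amplitude and frequency are both $O(\sqrt\varepsilon)$. By Eq. (12), gain and loss enter only through the combination $v(t)-v_0\Gamma/\Gamma_c$. The driven response is therefore the Hermitian response translated by $v_0\Gamma/\Gamma_c$ along the velocity axis.

Every Shapiro step keeps its height and width, and a suitable $\Gamma$ moves a step of nonzero voltage to zero mean velocity. The broadening of the steps reported in Ref. [5] occurs at $\Gamma$ of order one, outside the present regime.

### C. Translation with rotation: interference and required gain

Rotation is not needed for the ideal diode, but it lowers the required gain by the interference factor $\cos\pi\Omega$. The best orientation is $\alpha=\pi/2$. At $\alpha=0$, the gain term in Eq. (11) vanishes, in agreement with the symmetry (6).

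For $\alpha=\pi/2$, the ideal strength is $\nu/\tilde N$ times the Hermitian critical velocity measured with the same protocol. Nearly uniform half rings have $\nu\approx N/\pi$ and $\tilde N\approx2N/\pi$, so this factor is about $1/2$.

The ring of Ref. [5] has $\omega_\beta\approx86\ {\rm s}^{-1}$ and is already in the ac regime at $f_{\rm bar}=0.9$ Hz, or $v\approx0.066$. This suggests an ideal point at $\Gamma$ of a few times $10^{-2}$, compared with the values $0.5$–$1.5$ used there for the diode. It is only an order-of-magnitude estimate, since we have not bounded the corrections at that barrier height.

## V. Ideal diode without gain

Coherent gain is harder to implement than local atom loss, which has been demonstrated [19]. A uniform addition to $\gamma$ cancels in Eq. (11). The purely lossy profile

$$
\gamma=-\Gamma(1-\cos\phi) \tag{18}
$$

therefore gives Eqs. (14) and (15) with $\sin\alpha=1$. The fraction of atoms lost per plasma period is $O(\sqrt\varepsilon)$.

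There is also a Hermitian realization, related to the ramped tilted lattice of Ref. [5]. For $\gamma=0$, a tilt increasing at a constant rate contributes $|\nu_\lambda|\dot\lambda$ to $S$. Hence

$$
\eta=\min\big(1,\ |\nu_\lambda|\dot\lambda/I_c\big). \tag{19}
$$

The control parameter is the ramp rate, so this diode works while the ramp lasts. A static tilt is again subject to the symmetry (6).

## VI. Conclusion and outlook

Centering the gain and loss on the half rings turns the $\mathcal{PT}$-symmetric atomtronic SQUID into an ideal diode. Its efficiency rises linearly with the gain-loss strength and reaches 100% at the exceptional point of the plasma mode. Both critical velocities follow from the Gross–Pitaevskii equation and are fixed by the Hermitian ground state, with no fitted parameter.

The relations (6)–(8) hold for any barriers. The transport formulas are proved in the tunneling limit, within noiseless mean-field theory, and over any fixed number of plasma periods. Finite-barrier corrections, long barrier strokes, and noise-induced phase slips near $\Gamma_c$ remain to be studied.

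## Appendix A: Ground-state estimates

Constants in $O(\cdot)$ are independent of $V_0$. The symbol $\Lambda$ denotes any bound of the form ${\rm const}\times V_0^k$ and may change from line to line.

**Shape.** The ground state satisfies

$$
-\ell''-\ell'^2+V+Gn=\mu. \tag{A1}
$$

The positive solution is unique, since the energy is strictly convex in $n$. At $X=\pi/2$ and $\lambda=0$, the potential is even, $\pi$-periodic, and increasing on $[0,\pi/2]$. By uniqueness and symmetric rearrangement, $n$ is even, $\pi$-periodic, and nonincreasing on $[0,\pi/2]$.

Evaluating Eq. (A1) at the maximum of $\ell$ gives $Gn\le\mu+|\lambda|$. Evaluating it at the extrema of $\ell'$ gives $|\ell'|\le\Lambda$.

Choose $1<q<\min(3/2,\sqrt\mu)$. On $|\phi|\le\pi/2q$ the potential tends uniformly to zero, so a small fixed multiple of $\cos q\phi$ is a subsolution for $\sqrt n$. Hence $n\ge c>0$ within $\pi/3$ of $\phi=0$, and likewise near $\phi=\pi$. This remains true when $|X-\pi/2|+|\lambda|=o(1)$.

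Within $\sigma/2$ of a barrier center, $(\sqrt n)''\ge K^2\sqrt n$ with $K=\sqrt{V_0/2}$. Comparison with a hyperbolic cosine gives $n=O(e^{-K\sigma/2})$ within $\sigma/4$ of the center. Thus $\varepsilon=O(\sigma^{-1}e^{-K\sigma/2})$, and

$$
\Lambda\varepsilon^a\to0\quad\text{for every }a>0. \tag{A2}
$$

**Parameter derivatives.** Define $\mathcal Lf=-f''-2\ell'f'+2Gnf$, so that $\langle f,h\rangle=\int nf\mathcal Lh$. This operator is positive, so $\ell$ depends smoothly on the parameters. For $a,b\in\{X,\lambda\}$, differentiation of Eq. (A1) gives

$$
\mathcal L\kappa=1,\qquad \mathcal L\ell_a=-V_a,\qquad \mathcal L\ell_{ab}=-V_{ab}+2\ell_a'\ell_b'-4Gn\ell_a\ell_b. \tag{A3}
$$

Take $\bar f=M_0-\cos2\phi$ with $M_0$ a large constant. At the symmetric point, $-2\ell'\bar f'\ge0$. We have $-\bar f''\ge2$ on $[\pi/3,\pi/2]$, while $2Gn\bar f\ge6$ on $[0,\pi/3]$. Hence $\mathcal L\bar f\ge2$ everywhere. Away from the symmetric point, $\mathcal L\bar f\ge1$ as long as $\ell'$ has changed by at most $1/4$.

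The maximum principle then gives $\|f\|_\infty\le(M_0+1)\|\mathcal Lf\|_\infty$. The inequality $\|f'\|_\infty^2\le2\|f\|_\infty\|f''\|_\infty$ further gives $\|f'\|_\infty\le\Lambda\|\mathcal Lf\|_\infty$. Therefore $\kappa=O(1)$, and

$$
|\kappa'|,\ |\ell_a|,\ |\ell_a'|,\ |\ell_{ab}|\le\Lambda. \tag{A4}
$$

Since $|\ell_a'|\le\Lambda$, continuity extends these bounds to $|X-\pi/2|+|\lambda|\le V_0^{-m}$ for a sufficiently large fixed $m$.

**Circuit constants.** We return to the symmetric point. Evaluating $\mathcal L\kappa=1$ at the minimum of $\kappa$ gives $\kappa\ge1/2\mu$. So $N$, $\tilde N$, and $C=2\int_An\kappa$ lie between positive constants.

In Green's identity on $A$, the boundary terms are at most $\Lambda n(\pi/2)=o(1)$. Also $-V_X=|V'|+o(1)$ on $A$. Hence

$$
\nu=2\int_A\kappa n|V'|+o(1),\qquad \nu_\lambda=-2\int_A\kappa n\cos\phi+o(1).
$$

The function $P=n\ell'^2+(\mu-V)n-Gn^2/2$ obeys $P'=-nV'$. It follows that

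$$
\int_0^{\pi/2}nV'=\mu n(0)-\tfrac12Gn(0)^2+o(1).
$$

Because $c\le n(0)\le\mu/G$, both $\nu$ and $-\nu_\lambda$ lie between positive constants.

## Appendix B: Proof of the theorem

We work on the largest subinterval $[0,t_1]$ of $[0,T/\sqrt\varepsilon]$ on which $E\le M\varepsilon$. The constant $M$ is fixed at the end. All error bounds are uniform on this subinterval and may depend on $M$ and $T$. We write $\|f\|^2=\langle f,f\rangle$.

### 1. Junctions and bulk arcs

Let $n^0$ be the ground-state density at $t=0$, and keep $\kappa$ at its $t=0$ value. Since $X$ and $\lambda$ change by $O(\sqrt\varepsilon)$, Eq. (A4) gives

$$
n=n^0[1+O(\Lambda\sqrt\varepsilon)],\qquad |n_t|\le\Lambda\varepsilon n.
$$

Set $\delta=\varepsilon^{2/3}$. Because $\min n^0\le\pi\varepsilon$, the set $\{n^0\le\delta\}$ consists of two intervals, $J_1\ni\pi/2$ and $J_2\ni-\pi/2$. Its complement consists of one *bulk arc* in each half ring.

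On $J_j$ we use a coordinate $y\in[0,1]$ running from $A$ to $B$, with $dy\propto d\phi/n^0$. The arcs contribute only $O(1/\delta)$ to $1/\varepsilon$, and $n^0$ is monotone on each half of $J_j$. These two facts give, respectively,

$$
n|y'|=\varepsilon[1+o(1)],\qquad ny(1-y)=O(\varepsilon). \tag{B1}
$$

To remove $\Omega$ from $D$, set $U=e^{-i\Omega\phi}u$ on the arc in $A$ and on both junctions. On the arc in $B$, set $U=e^{-i\Omega(\phi-\pi)}u$ with $0<\phi<2\pi$.

By the Cauchy–Schwarz inequality, $\int|U'|\le(E\int n^{-1})^{1/2}$ on any interval. This is $O(\varepsilon^{1/6})$ on an arc and $O(1)$ on a junction. Each arc contains a point where $\rho=O(\sqrt\varepsilon)$, because $n\ge c$ near its center. Consequently,

$$
\rho=O(\varepsilon^{1/6})\ \text{on the arcs},\qquad u=O(1)\ \text{everywhere},\qquad \|\rho\|=O(\sqrt\varepsilon). \tag{B2}
$$

The phase $\vartheta=\arg U$ is constant on each arc up to $O(\varepsilon^{1/6})$.

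Let $w_B$ equal $0$ on the arc in $A$, $y$ on the junctions, and $1$ on the arc in $B$. Put $w_A=1-w_B$. From now on we use $Q_k=\int nw_k\rho$, which differs from the definition in Sec. III by $O(\delta)=o(\sqrt\varepsilon)$.

Let $\chi_k$ be a cutoff supported on arc $k$, given by a fixed smooth function of $n^0/\delta$ that equals one for $n^0\ge2\delta$. Then $|\chi_k'|\le\Lambda$ and $\int n\chi_k'^2\le\Lambda\delta$. We have the identities

$$
\langle\kappa\chi,\rho\rangle=\langle\kappa,\chi\rho\rangle+\int n\chi'(\kappa\rho'-\kappa'\rho),\qquad \|\kappa\chi\|^2=\langle\kappa,\kappa\chi^2\rangle+\int n\kappa^2\chi'^2.
$$

Together with $\mathcal L\kappa=1$ at $t=0$, they give

$$
\langle\kappa\chi_k,\rho\rangle=Q_k+O(\Lambda\varepsilon^{2/3}),\qquad \|\kappa\chi_k\|^2=C/2+o(1). \tag{B3}
$$

In particular, $Q_k=O(\sqrt\varepsilon)$.

### 2. Evolution of the phases

Call a real function $f(\phi,t)$ *admissible* if $|f|,|f'|\le\Lambda$ and $|f_t|\le\Lambda\sqrt\varepsilon$. For $F=f\chi_k$, integration by parts gives

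$$
\int nF\frac{\mathcal Hu}{u}=\int nF'\frac{U'}U-\int nF\Big(\frac{U'}U\Big)^2+G\int n^2F\rho. \tag{B4}
$$

Since ${\rm Re}(U'/U)=\rho'/[2(1+\rho)]$, the real part is $\frac12\langle F,\rho\rangle+O(\Lambda\varepsilon^{2/3})$. The imaginary part is $O(\Lambda\sqrt\varepsilon)$. Equation (7) therefore yields

$$
\int nF\vartheta_t=-\tfrac12\langle F,\rho\rangle+O(\Lambda\varepsilon^{2/3}).
$$

Define $\theta_k$ as the mean of $\vartheta$ with weight $n\kappa\chi_k$. Then $\vartheta-\theta_k=O(\varepsilon^{1/6})$ on arc $k$, so we may take $\Phi=\theta_B-\theta_A$. Choosing $f=\kappa$ and using Eq. (B3), we find

$$
\dot\theta_k=-Q_k/C+O(\Lambda\varepsilon^{2/3}). \tag{B5}
$$

For a general admissible $f$, write $\vartheta_t=\dot\theta_k+(\vartheta-\theta_k)_t$. After an integration by parts in time, the second term contributes $O(\Lambda\varepsilon^{1/6})$. Thus

$$
\int_0^t\langle f\chi_k,\rho\rangle\,dt=\int_0^t\frac{2Q_k}{C}\Big(\int_knf\Big)dt+o(1). \tag{B6}
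$$

### 3. Lower bound on the energy

On an arc, $|U'|^2\ge\rho'^2/[4(1+\rho)]$. The energy of arc $k$ is therefore at least $[\frac14-o(1)]$ times the part of $\|\rho\|^2$ on that arc. By Eq. (B3) and the Cauchy–Schwarz inequality, this is at least $Q_k^2/2C-o(\varepsilon)$.

On $J_j$, the end values of $U$ are, up to $o(1)$,

$$
a=e^{i\theta_A},\qquad b_{1,2}=e^{i(\theta_B\mp\pi\Omega)}.
$$

Write $U$ as the linear interpolation in $y$ of its exact end values, plus a remainder $r_j$ that vanishes at both ends. The cross term in $\int|U_y|^2dy$ vanishes. By Eq. (B1), the kinetic energy on $J_j$ is

$$
\varepsilon|a-b_j|^2+\varepsilon\int|\partial_yr_j|^2dy+o(\varepsilon).
$$

Now $\varepsilon\sum_j|a-b_j|^2=4\varepsilon-I_c\cos\Phi$. Hence

$$
E\ge H+\varepsilon R-o(\varepsilon),\qquad R=\sum_j\int_0^1|\partial_yr_j|^2dy=O(1). \tag{B7}
$$

This also verifies the examples of prepared states. Taking $U=e^{i\theta_k}$ on the arcs and $r_j=0$ gives $Q_k=O(\delta)$ and $E=H+o(\varepsilon)$, because the interaction energy is $O(\delta^2)$. Smoothing changes these values arbitrarily little.

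The minimizer of $E$ therefore has $E\le4\varepsilon-|I_c|+o(\varepsilon)\le H+o(\varepsilon)$, so it is prepared. For $I_c>0$, Eq. (B7) forces $Q_k=o(\sqrt\varepsilon)$ and $\Phi=o(1)$ in this state.

### 4. Evolution of the populations

With the current density $\mathcal J=2n\,{\rm Im}(u^*Du)$, the continuity equation gives exactly

$$
\dot Q_k=\int w_k'\mathcal J+2\int nw_kg+2\int nw_k\gamma\rho-2\beta\,{\rm Re}\int nw_ku^*\mathcal Hu. \tag{B8}
$$

The second term is $S_k+o(\varepsilon)$, where $S_k=2\int_kng$. By the symmetry of $n^0$, we have $(S_A-S_B)/2=S+o(\varepsilon)$. The third term is $o(\varepsilon)$ by Eq. (B2).

For the fourth term, put $Y_k=\langle\chi_k,\rho\rangle=O(\sqrt\varepsilon)$. Then

$$
{\rm Re}\int nw_ku^*\mathcal Hu=\int\Big[nw_k|Du|^2+\tfrac12nw_k'\rho'+Gn^2w_k\rho(1+\rho)\Big]=\tfrac12Y_k+o(\sqrt\varepsilon).
$$

The first term is the junction current. By Eq. (B1),

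$$
\int w_B'\mathcal J=2\varepsilon\sum_j{\rm Im}\Big[a^*b_j+2(b_j-a)\int r_j^*dy+\int r_j^*\partial_yr_j\,dy\Big]+o(\varepsilon). \tag{B9}
$$

The first contribution is $I_c\sin\Phi$. The last, which we call $I_r$, obeys $|I_r|\le\varepsilon R$ by the Poincaré inequality.

The middle contribution is a time derivative up to a negligible error. To see this, multiply Eq. (7) for $U$ by $nz$, with $z=y(1-y)/2$, and integrate over $J_j$. Since $z_{yy}=-1$, the kinetic term is

$$
\int nz'U'=\varepsilon\int r_j\,dy+o(\varepsilon).
$$

The terms containing $G$, $g$, or $n_t$ are $o(\varepsilon)$, because $nz=O(\varepsilon)$. Hence

$$
\int r_j\,dy=\dot Z_j+o(1),\qquad Z_j=-\frac{1}{(i+\beta)\varepsilon}\int_{J_j}nzU=O(1).
$$

As $\dot a$ and $\dot b_j$ are $O(\sqrt\varepsilon)$, the middle contribution equals $\varepsilon\dot Z+o(\varepsilon)$ for a real $Z=O(1)$. We absorb it by replacing $Q_{A,B}$ with $Q_{A,B}\pm\varepsilon Z$. This shift lies within the errors of Eqs. (B3) and (B5)–(B7). We arrive at

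$$
\dot Q_{A,B}=S_{A,B}\mp(I_c\sin\Phi+I_r)-\beta Y_{A,B}+o(\varepsilon). \tag{B10}
$$

In particular $\dot Q_k=O(\varepsilon)$, so $f=Q_k/\sqrt\varepsilon$ is admissible.

### 5. Upper bound on the energy

We integrate Eq. (8) in time. Its second term is $O(\varepsilon^2)$ and contributes $o(\varepsilon)$.

In the first term, replacing $g$ by $g(\chi_A+\chi_B)$ costs $O(\Lambda\varepsilon^{3/2}\sqrt\delta)$ per unit time. The function $g/\varepsilon$ is admissible by Eq. (A4). Equation (B6) thus gives

$$
\int_0^t\langle g,\rho\rangle\,dt=\sum_k\int_0^t\frac{S_kQ_k}{C}dt+o(\varepsilon).
$$

For the damping term, Eq. (B4) with $f=1$ and the Cauchy–Schwarz inequality give

$$
2\int_kn|\mathcal Hu|^2\ge\frac{Y_k^2}N-o(\varepsilon)\ge\frac{2Y_kQ_k}{C}-\frac{NQ_k^2}{C^2}-o(\varepsilon).
$$

Equation (B6) with $f=Q_k/\sqrt\varepsilon$ gives $\int Y_kQ_k\,dt=(N/C)\int Q_k^2\,dt+o(\sqrt\varepsilon)$. Altogether,

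$$
E(t)\le E(0)+\sum_k\int_0^t(S_k-\beta Y_k)\frac{Q_k}{C}dt+o(\varepsilon). \tag{B11}
$$

### 6. Convergence

Equations (B5) and (B10) imply

$$
\dot H=\sum_k(S_k-\beta Y_k)\frac{Q_k}C-I_r\frac{Q_A-Q_B}{C}+o(\varepsilon^{3/2}).
$$

We subtract its integral from Eq. (B11) and use the preparation condition and Eq. (B7). The result is

$$
\varepsilon R(t)-o(\varepsilon)\le E(t)-H(t)\le o(\varepsilon)+O(\varepsilon^{3/2})\int_0^tR\,dt.
$$

Since $t\le T/\sqrt\varepsilon$, Gronwall's inequality gives $R=o(1)$. Hence $I_r=o(\varepsilon)$ and $E=H+o(\varepsilon)$.

Finally, Eq. (B6) with $f=1$ replaces $Y_k$ by $NQ_k/C$ in the time integral of Eq. (B10). In the variables $s$, $\Phi$, and $Q_k/\sqrt\varepsilon$, the condensate then satisfies the integrated form of

$$
\dot\Phi=\frac{Q_A-Q_B}{C},\qquad \dot Q_{A,B}=S_{A,B}\mp I_c\sin\Phi-\frac{\beta N}{C}Q_{A,B}, \tag{B12}
$$

with errors $o(1)$. In these variables the system is uniformly Lipschitz. A second application of Gronwall's inequality shows that the condensate follows its exact solution up to $o(1)$.

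Along that solution, $H/\varepsilon$ is bounded on $[0,T/\sqrt\varepsilon]$ by a constant $M_1$ independent of $M$ and $V_0$. Choose $M=M_1+2$. For large $V_0$ we then have $E\le(M-1)\varepsilon$ on $[0,t_1]$, so $t_1=T/\sqrt\varepsilon$ by continuity. Eliminating $Q_A-Q_B$ from Eq. (B12) gives Eq. (10). ∎
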